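\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\tb}{\operatorname{tb}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\xst}{\xi_{\mathrm{std}}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}

\title{Tight Contact Structures on the Whitehead Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Whitehead manifold, with either orientation, carries a
continuum of tight contact structures, no two of which are contactomorphic,
even near infinity. All of them are induced by embeddings into the standard
contact $\R^3$. They are distinguished by a growth rate of slopes of convex
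tori.
\end{abstract}

\maketitle

\section{Introduction}

Tight contact structures on open $3$-manifolds behave in two very different
ways. Eliashberg \cite{E93} proved that $\R^3$ has exactly one, up to
contactomorphism. He also found uncountably many on $S^1\times\R^2$
\cite{E91}. Tripp \cite{Tripp} extended the second result to the interior of
any compact irreducible $3$-manifold with a boundary component of positive
genus. His main invariant, the slope at infinity, is a limit of slopes of
dividing curves on convex surfaces, and it requires the end to be a product.
This leaves the question of what happens when the end is wild. The classical
test case is the Whitehead manifold \cite{Whitehead}. Like $\R^3$ it is
contractible, so it has no nontrivial homology classes or free homotopy
classes on which to base an invariant. Like $S^1\times\R^2$ it is an increasing
union of solid tori, but no two of their boundaries are parallel.

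In this paper we determine how many tight contact structures the Whitehead
manifold has. For either orientation there is a continuum of them up to
contactomorphism (Theorem~\ref{main} and Corollary~\ref{count}). Our examples
are open subsets of the standard contact $\R^3$, and they remain distinct near
infinity. To our knowledge, no contractible open $3$-manifold has previously
been shown to carry infinitely many tight contact structures. We also obtain
an obstruction to embedding one example in another, and a continuum of tight
contact structures on the complement of a Whitehead continuum in any closed
tight contact $3$-manifold.

The Whitehead manifold is the complement of a nested intersection of solid
tori. We take these solid tori to be neighborhoods of Legendrian unknots. A
stabilization made at one level costs two units of Thurston--Bennequin
invariant at the next. A stabilization at level $j$ should therefore be
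counted with weight $2^{-j}$, and we show that the end of the complement
remembers the weighted total, up to a power of $2$. The use of extremal slopes
of convex tori follows Tripp and the contact width of Etnyre and Honda
\cite{EH}. The topological input is a version of the shift lemma of Myers
\cite{Myers}. The contact input is a sharp bound for iterated Whitehead doubles
in a solid torus, which we derive from a theorem of Rutherford
\cite{Rutherford}. For a single double such bounds are known: Mohnke
\cite{Mohnke} treated the Whitehead link, and Etnyre and V\'ertesi \cite{EV}
classified Legendrian Whitehead patterns.

Section~\ref{background} fixes notation and states the results we quote. The
examples and the main theorem appear in Section~\ref{statement}, followed by
some consequences in Section~\ref{appl}. Sections~\ref{technical} and
\ref{proof} contain the proof.

\section{Background and notation}\label{background}

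For convex surfaces and Legendrian knots we refer to
\cite{Geiges,Giroux,Honda}. We identify $(\R^3,\xst)$ with the complement of a
point in $(S^3,\xst)$.

Let $K\subset S^3$ be a knot with tubular neighborhood $N$. Take two parallel
copies of $K$ in $N$, using the Seifert framing, and join them by a clasp whose
two crossings have sign $\epsilon=\pm$. The result is the \emph{untwisted
Whitehead double} of $K$ with sign $\epsilon$. It is null-homologous in $N$,
and its isotopy class in $N$ depends only on $\epsilon$. If $K$ is an unknot,
so is its untwisted double.

Fix a sequence of signs $\epsilon=(\epsilon_0,\epsilon_1,\dots)$. A
\emph{tower} is a sequence of solid tori $N_0\supset N_1\supset\cdots$ in $S^3$
such that $N_0$ is unknotted and $N_{j+1}\subset\Int N_j$ is a tubular
neighborhood of the untwisted double, with sign $\epsilon_j$, of the core of
$N_j$. We write
\[
C=\bigcap_j N_j,\qquad W=S^3\setminus C,\qquad T_j=\partial N_j,\qquad
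X_j=N_j\setminus\Int N_{j+1}.
\]
The set $C$ is a \emph{Whitehead continuum}, and $W$ is a contractible open
manifold with one end. The two constant sequences $\epsilon$ give the Whitehead
manifold with its two orientations. Our arguments apply to every $\epsilon$.

Two towers $(N_j)$ and $(N_j')$ with the same signs give the same oriented
manifold. Indeed, start with an orientation-preserving diffeomorphism of $S^3$
taking $N_0$ to $N_0'$. Once it takes $N_j$ to $N_j'$, modify it inside
$\Int N_j$ so that it takes $N_{j+1}$ to $N'_{j+1}$. On each compact subset of
$W$ only finitely many modifications occur, so in the limit we get a
diffeomorphism $W\to W'$ taking each $T_j$ to $T_j'$.

Let $\mu_j$ and $\lambda_j$ be the meridian and the Seifert longitude of $N_j$.
Each $X_j$ is the exterior of the Whitehead link or of its mirror image. This
link has linking number zero, so
\begin{equation}\label{kernels}
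\begin{aligned}
\ker\big(H_1(T_j)\to H_1(X_j)\big)&=\Z\mu_j,\\
\ker\big(H_1(T_j)\to H_1(X_{j-1})\big)&=\Z\lambda_j .
\end{aligned}
\end{equation}
The Whitehead link is hyperbolic \cite{Thurston}. Thus $X_j$ is irreducible,
has incompressible boundary and nonabelian fundamental group, and all its
incompressible tori and annuli are boundary-parallel.

A diffeomorphism $h\colon W\setminus K\to W\setminus K'$, with $K$ and $K'$
compact, \emph{preserves the end} if a sequence in $W\setminus K$ leaves every
compact subset of $W$ exactly when its image does. Two contact structures on
$W$ are \emph{contactomorphic at infinity} if some such $h$ takes one to the
other. Contactomorphic structures are contactomorphic at infinity.

We turn to Legendrian knots. Let
\[
D=\{(x,y,z)\in\R/\Z\times\R^2 : y^2+z^2\le1\},
\]
with contact form $dz-y\,dx$. A \emph{standard neighborhood} of a Legendrian
knot $L\subset S^3$ is the image of a coorientation-preserving contact
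embedding of $D$ taking $\{y=z=0\}$ to $L$. Every Legendrian knot has
arbitrarily small standard neighborhoods. The boundary of one is convex, with
two dividing curves in the class $\lambda+\tb(L)\mu$. Giroux flexibility and
the uniqueness theorem for solid tori with longitudinal dividing curves give
the following converse.

\begin{thm}[Kanda \cite{Kanda}; see also \cite{Honda}]\label{kanda}
Let $N$ be a solid torus in a tight contact $3$-manifold. Suppose that
$\partial N$ is convex with two dividing curves, each meeting a meridian once.
Then an isotopy supported in an arbitrarily small neighborhood of $\partial N$
takes $N$ to a standard neighborhood of a Legendrian knot.
\end{thm}

If $P\subset\Int D$ is a Legendrian knot and $L$ is oriented, the image of $P$
in a standard neighborhood of $L$ is the \emph{Legendrian satellite} $S(L,P)$;
see \cite{NT}. In our examples the front of $P$ has two strands over $x=0$. A
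front of $S(L,P)$ is then obtained by drawing a front of $L$ together with a
small vertical translate of it, and splicing in the front of $P$ along a short
segment of $L$ oriented to the right. If $P$ is null-homologous in $D$, then
$\tb(S(L,P))$ can be computed from a Seifert surface inside $D$. It is
therefore independent of $L$, and it equals the writhe of the front of $P$
minus its number of right cusps.

Finally we recall normal rulings \cite{CP,Fuchs}, which will always be
ungraded. Consider a front whose crossings and cusps have distinct
$x$-coordinates. A \emph{ruling} is a decomposition of the front into
\emph{eyes}. An eye is a pair of paths which run from a common left cusp to a
common right cusp, with $x$ increasing, and are otherwise disjoint. Distinct
eyes meet only at crossings. At a crossing the two paths either pass through
each other or both turn, and in the second case the crossing is a
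\emph{switch}. The ruling is \emph{normal} if, just to the left of each switch,
the vertical intervals spanned by the two eyes involved are nested or disjoint.
For example, the usual front of the Legendrian unknot $U$ with $\tb(U)=-1$ is a
single eye.

\begin{thm}[Rutherford \cite{Rutherford}]\label{ruth}
If a front of a Legendrian knot has a normal ruling, then the Kauffman
polynomial bound on $\tb$ is sharp for that knot. In particular, the knot
maximizes $\tb$ in its smooth knot type.
\end{thm}

\section{The Main Theorem}\label{statement}

We begin with Legendrian models for Whitehead doubles. For $m\ge0$, let
$P_m\subset\Int D$ be the Legendrian knot whose front, read once around $\R/\Z$
from left to right, is as follows. Two strands cross each other $m$ times. A
left cusp then appears between them. Number the four positions from top to
bottom. The strands in positions $1$ and $2$ cross, then those in positions $3$
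and $4$ cross, and finally those in positions $2$ and $3$ end in a right cusp.
We call the two cusps and the last two crossings the \emph{clasp}. The knot
$P_m$ is null-homologous in $D$.

For a Legendrian knot $L$ with $\tb(L)=-n<0$, oriented in either way, put
\[
\Wh_+(L)=S(L,P_{2n}),\qquad \Wh_-(L)=S(L,P_{2n-1}).
\]

\begin{lem}\label{doubles}
Inside the standard neighborhood of $L$, the knot $\Wh_\pm(L)$ is the untwisted
Whitehead double of $L$ with sign $\pm$. Moreover
\[
\tb(\Wh_+(L))=-(2n-1),\qquad \tb(\Wh_-(L))=-(2n+2).
\]
\end{lem}

\begin{proof}
The two strands of $P_m$ are oppositely oriented, so the first $m$ crossings
are negative. The crossings of the clasp are both positive if $m$ is even and
both negative if $m$ is odd. There is one right cusp. Hence $\tb(S(L,P_m))$ is
$1-m$ for $m$ even and $-3-m$ for $m$ odd, which gives the formulas.

The vertical translate of $L$ represents the framing $-n$, and each of the
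first $m$ crossings adds a right-handed half twist. For $m=2n$ we therefore get
the Seifert framing and a positive clasp. In general, the twists and the clasp
form the rational tangle $m+\frac12$. Since $(2n-1)+\frac12=2n-\frac12$, the
tangle for $m=2n-1$ is isotopic, relative to its endpoints, to $2n$ half twists
followed by the mirror image of the clasp. This gives the Seifert framing and a
negative clasp.
\end{proof}

Now let $\alpha\ge4$ be a real number, and set
\[
n_j(\alpha)=\lfloor 2^j\alpha\rfloor-2,\qquad j\ge0 .
\]
Then $n_j(\alpha)\ge2$ and $n_{j+1}(\alpha)\ge 2n_j(\alpha)+2$. Choose a
Legendrian unknot $L_0$ with $\tb(L_0)=-n_0(\alpha)$ and a standard
neighborhood $N_0$. Suppose that $L_j$ has been chosen, with
$\tb(L_j)=-n_j(\alpha)$ and standard neighborhood $N_j$. By
Lemma~\ref{doubles}, the knot $\Wh_{\epsilon_j}(L_j)\subset\Int N_j$ has
$\tb\ge-n_{j+1}(\alpha)$. Stabilize it inside $\Int N_j$, with any signs, to
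get a knot $L_{j+1}$ with $\tb(L_{j+1})=-n_{j+1}(\alpha)$. Let
$N_{j+1}\subset\Int N_j$ be a standard neighborhood of $L_{j+1}$.

The solid tori $N_j$ form a tower. Let $\xi_\alpha$ be the restriction of
$\xst$ to the complement of their intersection. This complement misses a point
of $S^3$, so it is contactomorphic to an open subset of $(\R^3,\xst)$. In
particular $\xi_\alpha$ is tight \cite{Bennequin}. We fix one such tower for
each $\alpha$. Using the identifications of Section~\ref{background}, we regard
all the $\xi_\alpha$ as positive contact structures on one oriented manifold
$W$, with one sequence of tori $T_j$.

\begin{thm}\label{main}
Let $\epsilon$ be any sequence of signs, and let $\alpha,\beta\ge4$.
\begin{enumerate}
\item If $\xi_\alpha$ and $\xi_\beta$ are contactomorphic at infinity, then
$\alpha=2^k\beta$ for some $k\in\Z$.
\item If there is a contact embedding $(W,\xi_\alpha)\to(W,\xi_\beta)$ which is
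isotopic to the identity through smooth embeddings, then $\alpha\le\beta$.
\end{enumerate}
\end{thm}

We postpone the proof to Section~\ref{proof}. Letting $\alpha$ range over
$[4,8)$ answers the question raised in the introduction.

\begin{cor}\label{count}
For either orientation of the Whitehead manifold, the set of contactomorphism
classes of positive tight contact structures has the cardinality of the
continuum. The same holds for the classes of those structures which embed in
$(\R^3,\xst)$.
\end{cor}

There cannot be more, since a manifold has only a continuum of smooth plane
fields.

\section{Applications}\label{appl}

Because Theorem~\ref{main}(1) concerns only the end, the examples can be moved
into other manifolds.

\begin{thm}
Let $(Y,\eta)$ be a closed connected tight contact $3$-manifold. Let $Y'$ be
obtained from $Y$ by deleting the Whitehead continuum of a tower that lies in a
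ball. Then $Y'$ carries a continuum of pairwise non-contactomorphic tight
contact structures, all of which embed in $(Y,\eta)$.
\end{thm}

\begin{proof}
Every compact subset of $(\R^3,\xst)$ can be scaled into a Darboux ball of $Y$.
For each $\alpha\in[4,8)$, use this to place the tower defining $\xi_\alpha$ in
$Y$, and delete its intersection. The resulting manifolds are diffeomorphic to
$Y'$ by the argument of Section~\ref{background}. Each has one end. A
contactomorphism between two of them would thus show that the corresponding
$\xi_\alpha$ and $\xi_\beta$ are contactomorphic at infinity, which forces
$\alpha=\beta$.
\end{proof}

When $\epsilon$ is constant, the towers $(N_j)_{j\ge0}$ and
$(N_{j+1})_{j\ge0}$ have the same signs. The Whitehead manifold therefore has
an orientation-preserving diffeomorphism $s$ with $s(T_j)=T_{j+1}$ for all $j$.
Our contact structures do not share this self-similarity.

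\begin{thm}\label{noshift}
No nonzero power of $s$ is smoothly isotopic to a contactomorphism of
$\xi_\alpha$.
\end{thm}

This follows from the same estimate as Theorem~\ref{main}, and is proved along
with it.

\begin{rmk}
Viewed from the solid torus $S^3\setminus\Int N_j$, the dividing curves of
$T_j$ have slope $-1/n_j(\alpha)$. These slopes tend to $0$ for every $\alpha$.
It is their rate of convergence that distinguishes the examples.
\end{rmk}

\begin{rmk}
We do not classify the tight contact structures on $W$. In particular, we do
not determine whether $\xi_\alpha$ depends on the signs of the stabilizations
used to define it.
\end{rmk}

\section{The main technical result}\label{technical}

Let $\xi$ be a contact structure on $W$. A convex torus $T\subset(W,\xi)$ has
\emph{type $(i,n)$} if there is a diffeomorphism $g$ of $W$, joined to the
identity by a compactly supported isotopy, such that $T=g(T_i)$ and $T$ has
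exactly two dividing curves, each having geometric intersection number $1$ with
$g(\mu_i)$ and $n$ with $g(\lambda_i)$. By construction, $T_i$ has type
$(i,n_i(\alpha))$ in $(W,\xi_\alpha)$. The next result says that this value is
optimal up to a bounded error.

\begin{thm}\label{tech}
If $(W,\xi_\alpha)$ contains a convex torus of type $(i,n)$, then
$n\le 2^i\alpha+1$.
\end{thm}

The proof has three steps.

\step{1} We first show that doubling preserves the existence of a normal
ruling. Rulings of general satellites were studied by Ng and Rutherford
\cite{NR}. The case we need can be checked directly.

\begin{lem}\label{ruling}
If a front of $L$ has a normal ruling and $m\ge2$, then a front of $S(L,P_m)$
has a normal ruling.
\end{lem}

\begin{proof}
Draw two copies of the front of $L$, one slightly above the other, and put the
given ruling on each. Declare that no crossing between different copies is a
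switch. The two eyes at any switch belong to the same copy, so this is a normal
ruling of the two-component front.

Consider the place where $P_m$ is to be spliced in. The two adjacent strands
there belong to the upper and lower copies $E^+$ and $E^-$ of a single eye. The
vertical interval of $E^+$ is a small translate of that of $E^-$. We extend the
ruling across $P_m$ as follows.

The first of the $m$ crossings is not a switch. It exchanges two adjacent
endpoints of the intervals of $E^+$ and $E^-$, so after it these intervals are
nested. The next $m-2$ crossings are switches, and they are normal because the
intervals are nested. The last of the $m$ crossings is not a switch, and it
returns the two paths to their original positions.

Both crossings of the clasp are switches. The paths of $E^+$ and $E^-$ then
stay in positions $1$ and $4$, and positions $2$ and $3$ form a new eye joining
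the two cusps. No strand lies between the two paths of the new eye. Its
vertical interval is therefore contained in, or disjoint from, that of any
other eye, and both switches are normal. The paths of $E^\pm$ leave $P_m$ in
the positions in which they entered, so we have a normal ruling of $S(L,P_m)$.
\end{proof}

\step{2} Next we bound $\tb$ for iterated doubles that are confined to a solid
torus. These knots are unknots in $S^3$, so we re-embed the solid torus before
applying Theorem~\ref{ruth}.

\begin{lem}\label{bound}
Let $N\subset S^3$ be a standard neighborhood of a Legendrian unknot $L$ with
$\tb(L)=-n\le-2$. Let $\Lambda\subset\Int N$ be a Legendrian knot which is
smoothly isotopic in $N$ to an $r$-fold iterated untwisted Whitehead double of
$L$, with any signs, where $r\ge1$. Then
\[
-\tb(\Lambda)\ \ge\ 2^r(n-1)+1 .
\]
\end{lem}

\begin{proof}
Let $\delta_0,\dots,\delta_{r-1}$ be the signs. Define $\Lambda_0=L$ and
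$\Lambda_{l+1}=\Wh_{\delta_l}(\Lambda_l)$, using standard neighborhoods
contained in $N$. By Lemma~\ref{doubles}, the knots $\Lambda_r$ and $\Lambda$
are smoothly isotopic in $N$. By the same lemma, the numbers
$t_l=-\tb(\Lambda_l)$ satisfy $t_{l+1}-1\ge2(t_l-1)$. Hence $t_l\ge2$ for all
$l$, and $t_r\ge2^r(n-1)+1$. It remains to show that
$\tb(\Lambda)\le\tb(\Lambda_r)$.

Since all standard neighborhoods are copies of $D$, there is a
coorientation-preserving contactomorphism $f$ from $N$ onto a standard
neighborhood of the unknot $U$ with $\tb(U)=-1$, such that $f(L)=U$. We have
\[
f(\Lambda_{l+1})=S\big(f(\Lambda_l),P_{m_l}\big),\qquad
m_l\in\{2t_l-1,\,2t_l\},
\]
and in particular $m_l\ge3$. Starting from $U$ and applying Lemma~\ref{ruling}
$r$ times, we see that $f(\Lambda_r)$ is Legendrian isotopic to a knot whose
front has a normal ruling. The knot $f(\Lambda)$ has the same smooth type, so
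Theorem~\ref{ruth} gives
\[
\tb(f(\Lambda))\le\tb(f(\Lambda_r)).
\]
Both $\Lambda$ and $\Lambda_r$ bound Seifert surfaces inside $N$. Therefore $f$
does not change their Thurston--Bennequin invariants, and
$\tb(\Lambda)\le\tb(\Lambda_r)$.
\end{proof}

\step{3} We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{tech}]
We may assume that $n\ge2$. View $(W,\xi_\alpha)$ as a subset of $S^3$, using
the knots $L_j$ and the solid tori $N_j$ from the definition of $\xi_\alpha$.
Let $T=g(T_i)$ be the given torus. Since $g$ has compact support in $W$, it
extends by the identity to an orientation-preserving diffeomorphism of $S^3$.
The compact sets $N_j$ decrease to $C$, so we can fix $j>i$ such that $N_j$ is
disjoint from the support of $g$.

Put $N=g(N_i)$. This is an unknotted solid torus with boundary $T$, meridian
$g(\mu_i)$ and Seifert longitude $g(\lambda_i)$. Its interior contains
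$L_j=g(L_j)$ as a $(j-i)$-fold iterated untwisted double of its core. By
Theorem~\ref{kanda}, after an isotopy supported near $T$ and away from $L_j$,
the solid torus $N$ is a standard neighborhood of a Legendrian unknot $L$ with
$|\tb(L)|=n$. Bennequin's inequality \cite{Bennequin} gives $\tb(L)<0$, so
$\tb(L)=-n$. Now Lemma~\ref{bound} yields
\[
2^j\alpha\ \ge\ n_j(\alpha)=-\tb(L_j)\ \ge\ 2^{j-i}(n-1).
\]
Dividing by $2^{j-i}$ gives $n\le2^i\alpha+1$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

To apply Theorem~\ref{tech} we must know where a diffeomorphism can send the
tori $T_i$. Let
\[
E_j=N_j\setminus C=X_j\cup X_{j+1}\cup\cdots .
\]
These closed subsets of $W$ form a basis of neighborhoods of the end. Because
each $X_l$ has incompressible boundary, the pieces $X_l$ and the tori $T_l$
with $l\ge j$ are $\pi_1$-injective in $E_j$.

\begin{claim}\label{tori}
An incompressible torus $T\subset\Int E_j$ is either parallel to $T_j$, or can
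be moved onto some $T_c$ with $c>j$ by an isotopy with compact support in
$\Int E_j$.
\end{claim}

\begin{proof}
Isotope $T$ in $\Int E_j$ so that it meets the tori $T_l$ transversely in as
few circles as possible. All these tori are incompressible and the $X_l$ are
irreducible, so by an innermost disk argument every such circle is essential in
$T$. If there are any circles, they cut $T$ into incompressible annuli, each
properly embedded in some $X_l$ and hence boundary-parallel there. Pushing an
outermost one across $\partial X_l$ reduces the number of circles, a
contradiction. So $T$ lies in a single $X_l$, where it is parallel to a
boundary component.
\end{proof}

The next claim is the form of Myers's shift lemma \cite{Myers} that we need.

\begin{claim}\label{shift}
Let $h\colon W\setminus K\to W\setminus K'$ be a diffeomorphism which preserves
the end. There is an integer $k$ with the following property. For every
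sufficiently large $i$ there is a diffeomorphism $g$ of $W$, joined to the
identity by an isotopy with compact support in $W\setminus K'$, such that
\[
gh(T_i)=T_{i+k},\qquad gh(\mu_i)=\pm\mu_{i+k},\qquad
gh(\lambda_i)=\pm\lambda_{i+k}.
\]
\end{claim}

\begin{proof}
Choose $q$ with $E_q\subset W\setminus K$. Since $h$ preserves the end, we can
choose $a$ with $E_a\subset h(E_q)$, and then $p\ge q$ with
$h(E_p)\subset\Int E_{a+1}$. All isotopies below have compact support in
$\Int E_a$, so they preserve $h(E_q)$. For $j\ge p$ the torus $h(T_j)$, and its
image under any such isotopy, is incompressible in $h(E_q)$. It is then also
incompressible in any submanifold of $h(E_q)$ containing it.

By Claim~\ref{tori} applied in $E_{a+1}$, there is such an isotopy ending at a
map $g_p$ with $g_ph(T_p)=T_b$ for some $b\ge a+1$. Set $k=b-p$. We construct
inductively maps $g_j$, $j\ge p$, such that
\[
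g_jh(T_l)=T_{l+k}\qquad\text{for } p\le l\le j .
\]
Suppose that $g_j$ is given. The connected submanifold $g_jh(E_j)$ is closed in
$W$, is noncompact, and has boundary $T_{j+k}$. It therefore equals $E_{j+k}$.
The incompressible torus $g_jh(T_{j+1})$ lies in $\Int E_{j+k}$, and together
with $T_{j+k}$ it bounds a copy of $X_j$. As $X_j$ is not a product, the two
tori are not parallel. By Claim~\ref{tori}, an isotopy supported in
$\Int E_{j+k}$ moves $g_jh(T_{j+1})$ onto some $T_c$ with $c>j+k$. Hence
\[
X_j\cong X_{j+k}\cup\dots\cup X_{c-1}.
\]
If $c>j+k+1$, the right side contains the incompressible torus $T_{j+k+1}$ in
its interior. This torus is not boundary-parallel, since both of its sides have
nonabelian fundamental group. No such torus exists in $X_j$. So $c=j+k+1$, and
we have obtained $g_{j+1}$.

For $i>p$ take $g=g_{i+1}$. Then $gh$ maps $X_{i-1}$ onto $X_{i+k-1}$ and $X_i$
onto $X_{i+k}$. The assertions about $\mu_i$ and $\lambda_i$ follow from
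\eqref{kernels}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For (1), let $h$ preserve the end and take $\xi_\alpha$ to $\xi_\beta$. Take
$k$, a large $i$, and $g$ as in Claim~\ref{shift}. Contactomorphisms preserve
convex surfaces and their dividing sets. So
\[
h(T_i)=g^{-1}(T_{i+k})
\]
is a convex torus of type $(i+k,\,n_i(\alpha))$ in $(W,\xi_\beta)$.

The isotopy from the identity to $g$ has compact support in the image of $h$.
Hence $h^{-1}gh$ extends by the identity to a diffeomorphism of $W$, which is
again joined to the identity by a compactly supported isotopy. It follows that
\[
h^{-1}(T_{i+k})=(h^{-1}gh)(T_i)
\]
is a convex torus of type $(i,\,n_{i+k}(\beta))$ in $(W,\xi_\alpha)$. Applying
Theorem~\ref{tech} to both tori, we get
\[
n_i(\alpha)\le2^{i+k}\beta+1,\qquad n_{i+k}(\beta)\le2^i\alpha+1
\]
for all large $i$. Divide by $2^i$ and let $i\to\infty$. The result is
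$\alpha\le2^k\beta\le\alpha$.

For (2), let $e$ be the embedding. By the isotopy extension theorem, $e$ agrees
on $T_i$ with the end of a compactly supported isotopy of $W$. So $e(T_i)$ has
type $(i,n_i(\alpha))$ in $(W,\xi_\beta)$. Theorem~\ref{tech} gives
$n_i(\alpha)\le2^i\beta+1$ for all $i$, and hence $\alpha\le\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{noshift}]
Suppose that $s^k$, with $k\ne0$, is isotopic to a contactomorphism $f$ of
$\xi_\alpha$. After passing to inverses if necessary, $k<0$. For large $i$ the
map $s^k$ takes $T_i$ to $T_{i+k}$, and by \eqref{kernels} it preserves
meridians and longitudes up to sign. By isotopy extension, $f(T_i)$ has type
$(i+k,n_i(\alpha))$. Theorem~\ref{tech} gives $n_i(\alpha)\le2^{i+k}\alpha+1$
for all large $i$. Thus $\alpha\le2^k\alpha$, which is false.
\end{proof}

\end{document}
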